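\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand\cx{{\mathbb C}}
\newcommand\ints{{\mathbb Z}}
\newcommand\rats{{\mathbb Q}}
\newcommand\re{{\mathbb R}}
\newcommand\loc{{\mathbb Z}_{(2)}}
\newcommand\cA{{\mathcal A}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Perfect State Transfer on Weighted Graphs and Hilbert's Tenth Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of deciding whether a network can be weighted so that it has perfect state transfer. Given a graph $X$ and vertices $u$ and $v$, we either choose a non-zero real weight for each edge and a real potential for each vertex, or choose a real weight for each distance graph of $X$. In both models we show that
\begin{enumerate}[(i)]
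\item deciding whether some choice gives perfect state transfer from $u$ to $v$ is equivalent to Hilbert's tenth problem over $\rats$, and
\item if the transfer time and two of the weights are prescribed, then the problem is undecidable.
\end{enumerate}
For distance graphs, this holds already for Cayley graphs of $2$-groups, and answers a question of Vinet and Zhan. In contrast, the supremum of the transfer amplitude is an algebraic number that can be computed from the graph.
\end{abstract}

\section{Introduction \label{sec_intro}}
A spin network has perfect state transfer if an excitation placed on one qubit is later found on another with certainty. The basic design problem is to find couplings that achieve this on a network of given shape. Between the ends of a chain, the problem is solved by the theory of orthogonal polynomials (see, for example, \cite{Albanese2004,Kay2010,Vinet2012}). For a graph with no adjustable weights, Coutinho and Godsil \cite{Coutinho2017} showed that perfect state transfer can be tested in polynomial time. Much less is known about weighting a general graph. One sign of difficulty was found by Can\c{c}ado, Coutinho and Spier \cite{Cancado2025}, who related transfer from the end of a chain to an internal vertex to the Prouhet--Tarry--Escott problem.

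A second design problem arises when distant qubits also interact \cite{Kay2006,Christandl2017}, with a strength determined by their distance. Vinet and Zhan \cite{Vinet2020} found all such weights that give perfect state transfer on a Johnson graph, and asked whether the same can be done for every graph \cite[Question (i)]{Vinet2020}. If the graph is distance regular, the eigenvalues are linear in the weights, and the arguments of \cite{Coutinho2015,Vinet2020} reduce the question to linear congruences. In general the distance matrices do not commute, and these arguments do not apply.

This leaves two questions about a connected graph $X$ with distinct vertices $u$ and $v$.
\begin{enumerate}[(A)]
\item Can we give each edge a non-zero real weight, and each vertex a real potential, so that there is perfect state transfer from $u$ to $v$?
\item Does some real-weighted union of the distance graphs of $X$ have perfect state transfer from $u$ to $v$?
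\end{enumerate}
Zero weights are excluded in (A) because otherwise one could discard everything but a path from $u$ to $v$.

We prove that each question is exactly as hard as deciding whether a polynomial with integer coefficients has a rational zero (Theorems \ref{thm_A} and \ref{thm_B}). If the time and two of the weights are part of the input, each becomes undecidable (Theorems \ref{thm_Aint} and \ref{thm_B}); this statement is unconditional. Moreover, the solutions of any Diophantine equation can be read off from the weighted unions with perfect state transfer of a suitable Cayley graph (Theorem \ref{thm_univ}). Hence the effective description in \cite{Vinet2020} has no extension to all graphs.

Hilbert's tenth problem has been used before to prove undecidability for quantum control with discrete sequences of operations \cite{Bondar2020}, and for products of several matrix exponentials \cite{Ouaknine2016}. Here there is a single time-independent Hamiltonian of finite size, and its parameters are real. As far as we know, these are the first undecidability results for perfect state transfer.

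Section \ref{sec_bg} collects the tools we need and reduces both questions to Diophantine equations. The converse reductions occupy Sections \ref{sec_edge} and \ref{sec_dist}, which can be read independently. Section \ref{sec_approx} treats approximate transfer.

\section{Background \label{sec_bg}}
A \textsl{weighting} of a graph $X$ is a real symmetric matrix $H$, indexed by the vertices, whose non-zero off-diagonal entries are exactly those at the edges. Its diagonal is arbitrary. If $X$ has diameter $d$ and distance matrices $A_0,\ldots,A_d$, a \textsl{weighted union} is a matrix
\[A(w)=w_0A_0+\cdots+w_dA_d,\qquad w\in\re^{d+1}.\]
A real symmetric matrix $H$ has \textsl{perfect state transfer} from $u$ to $v$ at time $\tau>0$ if $U(t)=\exp(-itH)$ satisfies $|U(\tau)_{uv}|=1$.

Both families are closed under positive scaling and under adding multiples of $I$. So we may rescale to get $\tau=\pi$, and then shift the diagonal to get $U(\pi)e_u=e_v$. The \textsl{support} of a real vector $y$ is the set of eigenvalues whose eigenspaces are not orthogonal to $y$; these are the poles of $y^T(zI-H)^{-1}y$. Since $U(\pi)$ is symmetric and unitary, we have the following standard criterion.

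\begin{lemma}\label{lem_pst}
$U(\pi)e_u=e_v$ if and only if the support of $e_u+e_v$ consists of even integers and the support of $e_u-e_v$ consists of odd integers. In this case the $uu$-entry and the $vv$-entry of $(zI-H)^{-1}$ are equal.\qed
\end{lemma}

A set is \textsl{semialgebraic} if it is given by a Boolean combination of polynomial inequalities with rational coefficients. We use the following two theorems; see \cite{Basu2006} and \cite{Matiyasevich1993}.

\begin{theorem}[Tarski, Seidenberg]\label{thm_tarski}
A set defined by a first-order formula over the ordered field $\re$, with rational parameters, is semialgebraic, and a description without quantifiers can be computed.\qed
\end{theorem}

\begin{theorem}[Davis, Putnam, Robinson, Matiyasevich]\label{thm_dprm}
For each recursively enumerable set $S\subseteq\ints$, there is an integer polynomial $f$ such that $f(k,\cdot)$ has an integer zero if and only if $k\in S$. No algorithm decides whether an integer polynomial has a zero in integers, or in non-negative integers.\qed
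\end{theorem}

\textsl{Hilbert's tenth problem over $\rats$} is the corresponding decision problem for rational zeros. We call two problems \textsl{equivalent} if each has a computable many-one reduction to the other. Let $\loc$ be the ring of rationals with odd denominator. The next observation goes back to Robinson \cite{Robinson1949}.

\begin{lemma}\label{lem_three}
A rational number $\xi$ lies in $\loc$ if and only if $7\xi^2+2$ is a sum of three squares of rationals. These rationals may then be taken in $\loc$, and in $\ints$ if $\xi\in\ints$.
\end{lemma}
\begin{proof}
Write $\xi=a/b$ in lowest terms. Modulo $8$, the integer $7a^2+2b^2$ is $1$, $2$ or $6$ if $b$ is odd, and $7$ if $b$ is even. Now apply Legendre's three-square theorem.
\end{proof}

\begin{lemma}\label{lem_upper}
Problems (A) and (B) reduce to Hilbert's tenth problem over $\rats$.
\end{lemma}
\begin{proof}
Suppose $X$ has $N$ vertices. Let $\Sigma$ consist of those $(a,b)\in\re^{2N}$ for which some matrix $H$ of the relevant family satisfies
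\[\prod_{r=1}^N(H-a_rI)(e_u+e_v)=0,\qquad \prod_{r=1}^N(H-b_rI)(e_u-e_v)=0.\]
This set is semialgebraic and closed under positive scaling. By Lemma \ref{lem_pst}, and by clearing odd denominators, the answer is yes if and only if $\Sigma$ has a point with all $a_r\in2\loc$ and all $b_r\in1+2\loc$. Lemma \ref{lem_three} expresses these conditions by equations over $\rats$. An inequality $p>0$ becomes $p(y_1^2+\cdots+y_4^2)=1$. Finally, products and sums of squares combine the equations into one.
\end{proof}

\section{Weightings of a graph \label{sec_edge}}
For a weighting $H$ of a graph with root $u$, define the \textsl{root function}
\[F(z)=1/\big((zI-H)^{-1}\big)_{uu}.\]
If the span of the vectors $H^je_u$ has dimension $k+1$, then $1/F$ has $k+1$ simple real poles, with positive residues summing to $1$. The reciprocals of such functions are exactly the functions
\begin{equation}\label{eqn_F}
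F(z)=z-c-\sum_{i=1}^k\frac{W_i}{z-q_i},
\end{equation}
with $c$ real, the $q_i$ real and distinct, and all $W_i>0$.

We also recall the classical inverse problem for paths \cite{deBoor1978}. If $T$ is a weighting of a path, then its eigenvalues $\theta_i$ are simple, and the first and last entries of $(zI-T)^{-1}e_1$ are
\begin{equation}\label{eqn_path}
\sum_i\frac{t_i}{z-\theta_i}\qquad\text{and}\qquad \frac{c'}{\prod_i(z-\theta_i)},
\end{equation}
where $t_i>0$, $\sum t_i=1$ and $c'\ne0$. Every such choice of the $\theta_i$ and $t_i$ occurs, with positive edge weights. In particular, a path on $k+1$ vertices, rooted at an end, has exactly the root functions \eqref{eqn_F}.

We first show that the shape of a graph can impose an arbitrary relation on the poles of its root function. The arithmetic in the proof is a version of the von Staudt constructions used in Mn\"ev's universality theorem \cite{Mnev1988}. Particular non-linear relations forced by a graph were found by Fallat et al.\ \cite{Fallat2024} for eigenvalues of trees.

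Call $Z\subseteq\re^k$ \textsl{admissible} if it is semialgebraic, it is invariant under permuting coordinates and under isometries of the line, and each $q\in Z$ has distinct coordinates with $\max q_i-\min q_i\ge2$.

\begin{theorem}\label{thm_root}
Given $k\ge3$ and an admissible set $Z\subseteq\re^k$, one can construct a connected rooted graph $Y$ with a marked edge, such that the following hold.
\begin{enumerate}[(i)]
\item If a weighting of $Y$ has a root function with exactly $k$ poles, and gives the marked edge weight $\omega$, then the tuple of poles lies in $|\omega|Z$.
\item Every function \eqref{eqn_F} with $q\in Z$ is the root function of a weighting with $\omega=1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The graph consists of the root $u$, legs and checks. A \textsl{leg} is a path whose first vertex is joined to $u$. A \textsl{check} on a set $S$ of leg vertices is a path $c_0,\ldots,c_{k+1}$, with $c_0$ joined to each vertex of $S$. Given a weighting $H$ and a vertex $a$ on a leg with matrix $T$, let $p_a(z)$ be the $a$-entry of $(zI-T)^{-1}e_1$.

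Suppose the root function has $k$ poles. We claim that all the vectors $H^je_u$ vanish on all checks. Otherwise, for some check there is a least $j$ with $(H^je_u)_{c_0}\ne0$. By induction, the $c_i$-entry is first non-zero in $H^{j+i}e_u$. This gives $k+2$ independent vectors, a contradiction.

Thus $y=(zI-H)^{-1}e_u$ vanishes on the checks. The rows of $(zI-H)y=e_u$ indexed by a leg with first vertex $a_1$ give $y_a=H_{ua_1}y_up_a$ on that leg. Row $u$ then gives
\begin{equation}\label{eqn_legs}
F(z)=z-H_{uu}-\sum_{\text{legs}}H_{ua_1}^2\,p_{a_1}(z),
\end{equation}
and row $c_0$ gives a linear relation among the functions $p_a$, for $a\in S$, in which every coefficient is non-zero. When such a relation exists, we say the check is \textsl{satisfied}. Conversely, suppose the legs are weighted so that all checks are satisfied, and are joined to $u$ with any non-zero weights. Then we can weight the edges at each $c_0$ so that the same vector $y$, extended by zero, solves $(zI-H)y=e_u$. Hence \eqref{eqn_legs} holds again.

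We now list the legs and checks. Start with $k$ legs of one vertex each. Call their potentials $q_1,\ldots,q_k$, so their functions are $f_i=1/(z-q_i)$. For $I\subseteq\{1,\ldots,k\}$ with $|I|\ge2$, a \textsl{leg of type $I$} is a leg with $|I|$ vertices, together with a check on its last vertex and the one-vertex legs indexed by $I$. By \eqref{eqn_path}, this check is satisfied if and only if the $q_i$ for $i\in I$ are distinct and are the eigenvalues of the leg. Up to a scalar, the first vertex then carries a positive combination of these $f_i$, and any such combination is possible.

From here on we name vertices by their functions, up to scalars. Include one leg of each type $\{i,j\}$. This makes the $q_i$ distinct, and its last vertex is $f_i-f_j$. A positive real variable $x$ is represented by a new leg of type $\{1,2\}$, with first vertex $f_1+xf_2$. Let $g=f_1+sf_2+tf_3$ be the first vertex of a leg of type $\{1,2,3\}$. In each row below, the checks can be satisfied exactly when the stated equation holds. The vertices involving $r$ are the first vertices of further new legs.
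\[
\begin{array}{l|l}
\text{checks}&\text{equation}\\ \hline
\{g,\ f_3,\ f_1+xf_2\}&x=s\\
\{g,\ f_2-f_3,\ f_1+xf_2\}&x=s+t\\
\{g,\ f_2,\ f_1+rf_3\},\quad\{f_1+rf_3,\ f_2-f_3,\ f_1+xf_2\}&x=t\\
\{g,\ f_1,\ f_3+rf_2\},\quad\{f_3+rf_2,\ f_1-f_3,\ f_1+xf_2\}&x=s/t
\end{array}
\]
Using a new $g$ for each equation, we can therefore impose any system of equations $x+x'=x''$ and $xx'=x''$ on positive variables.

Every semialgebraic set of positive tuples is a projection of the solutions of such a system. Indeed, it is a projection of the real zeros of one integer polynomial. Write each auxiliary variable as a difference of two positive ones, move negative terms to the other side, add $1$ to both sides, and introduce a variable for each partial sum and product. The constant $1$ is defined by $xx=x$.

It remains to tie the variables to the poles. For $j=3,\ldots,k$, take a variable $x_j$, and put a check on $f_1+x_jf_2$, $f_j$ and the last vertex of a leg of type $\{1,2,j\}$. Comparing residues at $q_1$ and $q_2$, we see that this is satisfied if and only if
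\[x_j=\frac{q_j-q_1}{q_2-q_j}.\]
Take one more variable $x_0$, and mark the edge between the two vertices of its leg. The square of its weight is the variance of the spectral measure of the first vertex of the leg, so $\omega^2=(q_2-q_1)^2x_0/(1+x_0)^2$. Finally, impose the semialgebraic condition
\[\frac{1+x_0}{\sqrt{x_0}}\left(0,\,1,\,\frac{x_3}{1+x_3},\ldots,\frac{x_k}{1+x_k}\right)\in Z.\]
The tuple on the left is isometric to $q/|\omega|$, and by \eqref{eqn_legs} the poles of $F$ are $q_1,\ldots,q_k$. This proves (i).

For (ii), order the poles so that $q_1$ is the least and $q_2$ the greatest. Since $q_2-q_1\ge2$, we can choose $x_0$ to make $\omega=1$, and then satisfy all checks. Join the legs with more than one vertex to $u$ by weights so small that their total residue at each $q_i$ is less than $W_i$. The one-vertex legs supply the rest, and we set $H_{uu}=c$.
\end{proof}

Put $m=k+1$. Let $X(Z)$ be obtained from $Y$ by joining $u$ to an end $v$ of a new path on $m$ vertices. We write $\beta$ for the weight of $uv$. For $a,b\in\re^m$, let
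\[D_{a,b}(z)=\prod_{r=1}^m(z-b_r)-\prod_{r=1}^m(z-a_r).\]
Call $(a,b)$ \textsl{interlacing} if $a_1<b_1<\cdots<a_m<b_m$, and \textsl{alternating} if in addition the $a_r$ are even integers and the $b_r$ are odd integers. The following is the usual analysis of transfer across a bridge (compare \cite{Coutinho2022}), applied to $X(Z)$.

\begin{lemma}\label{lem_bridge}
\begin{enumerate}[(i)]
\item If a weighting of $X(Z)$ has perfect state transfer from $u$ to $v$ at time $\pi$, then $2\beta\prod_i(z-q_i)\in\ints[z]$ for some $q\in|\omega|Z$.
\item If $(a,b)$ is interlacing, then $D_{a,b}$ has $k$ distinct real roots, one between each two consecutive $a_r$. Every set of $k$ real numbers arises in this way.
\item If $(a,b)$ is alternating and the tuple of roots of $D_{a,b}$ lies in $Z$, then some weighting with $\omega=1$ and $2\beta=\sum_r(a_r-b_r)$ has perfect state transfer from $u$ to $v$ at time $\pi$.
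\end{enumerate}
\end{lemma}
\begin{proof}
Let $F$ and $F_1$ be the root functions of $Y$ and of the path. By Schur complementation, the block of $(zI-H)^{-1}$ at $\{u,v\}$ is
\[\begin{pmatrix}F&-\beta\\-\beta&F_1\end{pmatrix}^{-1}.\]
Its diagonal entries agree if and only if $F=F_1$. In that case $F$ has $k$ poles, and the support of $e_u\pm e_v$ consists of the $m$ zeros of $F\mp\beta$. Calling these zeros $a_r$ and $b_r$, we get
\begin{equation}\label{eqn_D}
D_{a,b}(z)=2\beta\prod_{i=1}^k(z-q_i).
\end{equation}
Now (i) follows from Lemma \ref{lem_pst} and Theorem \ref{thm_root}(i).

Let $(a,b)$ be interlacing, and put $2\beta=\sum(a_r-b_r)$. The residues of $\prod(z-b_r)/\prod(z-a_r)$ have a common sign, and they sum to $2\beta$. Hence
\[F(z)=\beta+\frac{2\beta\prod_r(z-a_r)}{D_{a,b}(z)}\]
has the form \eqref{eqn_F}, its poles separate the $a_r$, and the zeros of $F-\beta$ and $F+\beta$ are the $a_r$ and the $b_r$. Conversely, any function \eqref{eqn_F} increases between its poles, so with any $\beta<0$ it gives an interlacing pair satisfying \eqref{eqn_D}. This proves (ii). For (iii), realize $F$ on $Y$ by Theorem \ref{thm_root}(ii), realize it on the path, and apply Lemma \ref{lem_pst}.
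\end{proof}

\begin{theorem}\label{thm_Aint}
No algorithm decides, given a graph, two vertices and rational weights for two of the edges, whether these extend to a weighting with perfect state transfer between the two vertices at time $\pi$.
\end{theorem}
\begin{proof}
Let $f\in\ints[\xi_1,\ldots,\xi_h]$. Put $n=2h$ and $m=3n+1$, and let
\[C_0=(2m(m-1))^{m-1},\qquad C=m!\,C_0.\]
For $\xi\in\re^n$ with non-negative entries, set $s_i=\sum_{j\le i}(6n+2\xi_j)$ and
\[P_\xi(z)=z\prod_{i=1}^n(z-s_i)(z-s_i-2i)(z+2s_i+2i).\]
The roots of $P_\xi$ sum to zero and are at least $2$ apart. For $1\le i\le n$, the only two roots differing by $2i$ are $s_i$ and $s_i+2i$. Let $D_\xi(z)=P_\xi(z-1)-P_\xi(z)$. This polynomial comes from an interlacing pair with $b_r=a_r+1$. Its leading coefficient is $-m$, and its roots have mean $1/2$. Let $Z$ consist of all orderings and isometric images of the roots of those $D_\xi$ for which
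\[f(\xi_1,\ldots,\xi_h)=0,\qquad \xi_{h+i}=\xi_i^{2C}\quad(1\le i\le h).\]
Then $Z$ is admissible. In $X(Z)$, prescribe $\omega=1$ and $\beta=-m/2$.

If $f$ has a zero in non-negative integers, the corresponding pair is alternating, and Lemma \ref{lem_bridge}(iii) gives perfect state transfer.

Conversely, suppose there is perfect state transfer at time $\pi$. By Lemma \ref{lem_bridge}(i), for some real $\xi$ as above we have $D_\xi(z)=\pm D(\pm z+t)$, where $D\in\ints[z]$ has leading coefficient $-m$. Comparing the means of the roots gives $2m(m-1)t\in\ints$. So $C_0D_\xi\in\ints[z]$. Since $P_\xi(0)=0$, the polynomial $C_0P_\xi$ is integer valued on $\ints$, and therefore $CP_\xi\in\ints[z]$.

An automorphism of the splitting field of $P_\xi$ permutes its roots and preserves rational differences, so it fixes each $s_i$. Thus $s_i$ is a rational root of $CP_\xi$, and $Cs_i\in\ints$. It follows that $2C\xi\in\ints^n$. If $\xi_i$ were not an integer for some $i\le h$, then $\xi_{h+i}$ would have denominator at least $2^{2C}>2C$. Hence $f$ has a zero in non-negative integers, and Theorem \ref{thm_dprm} applies.
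\end{proof}

When no weight is prescribed, the graph controls the poles only up to an affine map. We therefore have to store the unknowns in affine invariants. Fix $n\ge1$, and let $k=2n+4$. For $q\in\re^k$ with distinct coordinates and mean $\bar q$, put $\mu_j=\sum_i(q_i-\bar q)^j$ and
\[\Psi(q)=\left(\frac{\mu_4}{\mu_2^2},\frac{\mu_6}{\mu_2^3},\ldots,\frac{\mu_{2n+4}}{\mu_2^{n+2}}\right)\in\re^{n+1}.\]
Let $\Phi(a,b)$ be the value of $\Psi$ at the roots of $D_{a,b}$. This is a rational map defined over $\rats$. As $\mu_2,\ldots,\mu_k$ are algebraically independent, Lemma \ref{lem_bridge}(ii) shows that $\Phi$ is dominant. Let $\Omega\subseteq\cx^{2m}$ be the set where $\sum(a_r-b_r)\ne0$, $\mu_2\ne0$ and the derivative of $\Phi$ has rank $n+1$. It is non-empty, Zariski open and defined over $\rats$.

\begin{lemma}\label{lem_slice}
One can compute an affine map $\lambda:\cx^n\to\cx^{2m}$ with rational coefficients such that
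\begin{enumerate}[(i)]
\item $\lambda(0)$ is alternating, and the linear part of $\lambda$ has entries in $2\loc$;
\item for $\xi\in[-1,1]^n$, the pair $\lambda(\xi)$ is interlacing and lies in $\Omega$, and no other $\xi'\in\lambda^{-1}(\Omega)$ has $\Phi\lambda(\xi')=\Phi\lambda(\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal L$ be the space of all complex affine maps $\cx^n\to\cx^{2m}$. Consider the triples $(\lambda,\xi,\xi')$ with $\xi\ne\xi'$ for which $\lambda(\xi)$ and $\lambda(\xi')$ lie in $\Omega$ and have the same image under $\Phi$. For fixed $\xi\ne\xi'$, the map $\lambda\mapsto(\lambda(\xi),\lambda(\xi'))$ is linear and onto, so this condition has codimension $n+1$. Thus the triples form a set of dimension at most $\dim\mathcal L+n-1$, and the pairs $(\lambda,\xi)$ that occur lie in a proper Zariski closed subset of $\mathcal L\times\cx^n$.

Alternating pairs are Zariski dense in $\cx^{2m}$. So there is a rational point $(\lambda_0,\xi_0)$ outside this subset, with $\lambda_0(\xi_0)$ alternating and in $\Omega$. For large $M$, the map $\lambda(\xi)=\lambda_0(\xi_0+(2/3)^M\xi)$ satisfies (i) and (ii). By Theorem \ref{thm_tarski}, these properties can be tested for any rational $\lambda$, so an exhaustive search finds one.
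\end{proof}

\begin{theorem}\label{thm_A}
Problem (A) is equivalent to Hilbert's tenth problem over $\rats$.
\end{theorem}
\begin{proof}
One reduction is Lemma \ref{lem_upper}. For the other, let $f\in\ints[\xi_1,\ldots,\xi_{n-1}]$, and let $\tilde f$ be its homogenization with the variable $\xi_n$. Let $Z$ consist of the tuples $q$ of $k$ distinct reals such that $\max q_i-\min q_i\ge2$ and
\[\Psi(q)=\Phi\lambda(\xi)\quad\text{for some }\xi\in[-1,1]^n\text{ with }\tilde f(\xi)=0,\ \xi_n\ne0.\]
This set is admissible. We claim that $X(Z)$ has a weighting with perfect state transfer from $u$ to $v$ if and only if $f$ has a rational zero.

Suppose such a weighting exists, and rescale the time to $\pi$. By Lemma \ref{lem_bridge}(i), some $q\in|\omega|Z$ is the tuple of roots of an integer polynomial. Since $\Psi$ is symmetric and invariant under scaling, $\Psi(q)=\Phi\lambda(\xi)$ is rational for some $\xi$ as above. By Lemma \ref{lem_slice}(ii), every field automorphism of $\cx$ fixes $\xi$. Hence $\xi$ is rational, and $f$ has a rational zero.

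Conversely, a rational zero of $f$ gives an integer zero of $\tilde f$ with $\xi_n\ne0$. Dividing by a power of $3$, we get such a zero $\xi$ in $[-1,1]^n\cap\loc^n$. By Lemma \ref{lem_slice}, a suitable odd multiple $(a,b)$ of $\lambda(\xi)$ is alternating. The tuple of roots of $D_{a,b}$ lies in $Z$, and Lemma \ref{lem_bridge}(iii) applies.
\end{proof}

\section{Weighted unions of distance graphs \label{sec_dist}}
Throughout this section, put $w_{d+1}=0$, and let
\[\delta_j=w_j-w_{j+1},\qquad x_j=4^{-j}\delta_j,\qquad N_j=A_0+\cdots+A_j.\]
Then $A(w)=\delta_0I+B(w)$, where $B(w)=\sum_{j\ge1}\delta_jN_j$.

We begin by converting perfect state transfer into an integrality condition, by means of a lexicographic product (compare \cite{Ge2011}). Let $P$ be the permutation matrix of a non-zero translation of $\ints_2^5$. For a connected Cayley graph $Y$ of diameter at least two, let $Y^+$ be the Cayley graph with adjacency matrix
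\[A(Y)\otimes J+I\otimes(J-I-P).\]
It has the same diameter as $Y$. Let $u$ be any vertex of $Y^+$, and $v$ its image under $I\otimes P$.

\begin{lemma}\label{lem_lex}
The weighted union $A(w)$ of $Y^+$ has perfect state transfer from $u$ to $v$ at time $\tau$ if and only if $2\tau\delta_1/\pi$ is an odd integer and $16\tau\theta/\pi\in\ints$ for each eigenvalue $\theta$ of $B_Y(w)$. In this case $U(\tau)=e^{-i\tau(\delta_0-\delta_1)}I\otimes P$.
\end{lemma}
\begin{proof}
In $Y^+$ we have $N_1=N_1(Y)\otimes J-I\otimes P$, and $N_j=N_j(Y)\otimes J$ for $j\ge2$. Hence
\[A(w)=\delta_0I-\delta_1I\otimes P+B_Y(w)\otimes J.\]
On the $(-1)$-eigenspace of $I\otimes P$, this acts as $\delta_0+\delta_1$. On the $1$-eigenspace, its eigenvalues are $\delta_0-\delta_1$ and the numbers $\delta_0-\delta_1+32\theta$. By transitivity, perfect state transfer from $u$ to $v$ means that $U(\tau)$ is a multiple of $I\otimes P$.
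\end{proof}

Next we plant a prescribed matrix inside $B_Y(w)$. The difficulty is that a geodesic of length $\ell$ contains geodesics of all shorter lengths, and these carry weights too. The following lemma lets us cancel their contributions.

\begin{lemma}\label{lem_bias}
Let $W$ be the elementary abelian group of order $2^{3\ell-1}$ generated by $\zeta_i,\eta_i,\eta_i'$, for $1\le i\le\ell$, subject to $\zeta_1\cdots\zeta_\ell=1$. In $\langle\iota\rangle\times W$, where $\iota$ has order two, let
\[R_i=\{1,\ \zeta_i,\ \iota\eta_i,\ \iota\eta_i'\}.\]
For non-empty $I\subseteq\{1,\ldots,\ell\}$, the product set $R_I=\prod_{i\in I}R_i$ satisfies
\[|R_I\cap W|-|R_I\cap\iota W|=\begin{cases}0,&|I|<\ell,\\-2^{\ell-1},&|I|=\ell.\end{cases}\]
\end{lemma}
\begin{proof}
Half of the $4^{|I|}$ formal products lie in $W$. Two different formal products are equal only if $|I|=\ell$ and, for every $i$, one uses $1$ and the other uses $\zeta_i$. This identifies $2^{\ell-1}$ pairs, all in $W$.
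\end{proof}

Let $\Gamma$ be a finite group generated by a central involution $\iota$ and involutions $\gamma_1,\ldots,\gamma_m$, with $\Gamma/\langle\iota\rangle$ abelian. Let $\cA=\cx\Gamma/(1+\iota)$. Eigenvalues and traces of elements of $\cA$ refer to left multiplication. Positive integers $\ell_1,\ldots,\ell_m$ are \textsl{compatible lengths} if
\begin{equation}\label{eqn_polygon}
2\ell_s<\sum_{t\in T}\ell_t\qquad\text{whenever }s\in T\text{ and }\prod_{t\in T}\gamma_t\in\langle\iota\rangle.
\end{equation}

\begin{theorem}\label{thm_plant}
Given compatible lengths, one can construct a connected Cayley graph $Y$ of a $2$-group, with diameter $d>\max\ell_s$, and a power $\kappa\ge1$ of $2$, with the following property. For every $w$, all eigenvalues of
\[-\kappa\sum_{s=1}^mx_{\ell_s}\gamma_s\in\cA\]
are eigenvalues of $B_Y(w)$, and all other eigenvalues of $B_Y(w)$ are integer combinations of $\delta_1,\ldots,\delta_d$.
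\end{theorem}
\begin{proof}
For each $s$, take $W_s$ and $R_{s,I}$ from Lemma \ref{lem_bias} with $\ell=\ell_s$. Let $V_s$ be an elementary abelian $2$-group with basis $b_{s,i}$, for $1\le i<\ell_s$. In the group
\[G=\Gamma\times\prod_s(V_s\times W_s),\]
put $b_{s,\ell_s}=\gamma_s\prod_{i<\ell_s}b_{s,i}$. For fixed $s$, the \textsl{letters} $b_{s,1},\ldots,b_{s,\ell_s}$ are commuting involutions with product $\gamma_s$. Write $b_{s,I}=\prod_{i\in I}b_{s,i}$. Define the central subgroups
\[C=\langle\iota\rangle\times\prod_tW_t,\qquad K_s=\prod_{t\ne s}W_t.\]
Let $Y$ be the Cayley graph of $G$ with connection set
\[(C\setminus\{1\})\cup\bigcup_{s,i}b_{s,i}R_{s,i}K_s.\]
This set consists of involutions and generates $G$.

We first find the distances in $Y$. The group $G/C$ is elementary abelian. For a coset $c\ne C$, let $\|c\|$ be the least number of letters whose product lies in $c$, and let $S_c$ be the set of elements of $c$ at distance $\|c\|$ from $1$. The other elements of $c$ are at distance $\|c\|+1$, since cosets are cliques.

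If some shortest word for $c$ contains letters $b_{s,i}$ and $b_{t,j}$ with $s\ne t$, then $S_c=c$, because $R_{s,i}K_sK_t=C$. Each remaining coset has the form $b_{s,I}C$. Now a set of letters has product in $C$ exactly when it consists of all the letters belonging to some $T$ with $\prod_{t\in T}\gamma_t\in\langle\iota\rangle$. So for every non-empty $I$, any other set of letters representing $b_{s,I}C$ has size $|I|+\sum_T\ell_t$ with $s\notin T\ne\emptyset$, or $\sum_T\ell_t-|I|$ with $s\in T$. Both numbers exceed $|I|$, by \eqref{eqn_polygon}. Hence the cosets $c=b_{s,I}C$ are distinct, and for these
\[\|c\|=|I|,\qquad S_c=b_{s,I}R_{s,I}K_s.\]
When $|I|=\ell_s$, Lemma \ref{lem_bias} shows that $S_c\ne c$. Thus $d>\ell_s$.

Identify subsets of $G$ with their sums in $\cx G$. Then $B_Y(w)$ is multiplication by
\[w_1C+\sum_{c\ne C}\left(w_{\|c\|+1}\,c+\delta_{\|c\|}S_c\right).\]
Decompose $\cx G$ according to the characters $\rho$ of $C$. For trivial $\rho$, the action factors through $G/C$, so the $N_j$ commute and have integer eigenvalues. For non-trivial $\rho$, whole cosets act as zero, and $B_Y(w)$ acts as
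\[\sum_{s}\sum_{I\ne\emptyset}\delta_{|I|}\,\rho(R_{s,I})\,\rho(K_s)\,b_{s,I}.\]
If $\rho$ is non-trivial on some $W_t$, only the terms with $s=t$ survive. These involve commuting involutions, so the eigenvalues are again integer combinations of the $\delta_j$.

One character remains: it is trivial on every $W_t$, and $\rho(\iota)=-1$. By Lemma \ref{lem_bias}, only the terms with $|I|=\ell_s$ survive. With $\kappa=\prod_t|W_t|$, such a term equals
\[-\delta_{\ell_s}2^{\ell_s-1}\frac{\kappa}{2^{3\ell_s-1}}\,\gamma_s=-\kappa x_{\ell_s}\gamma_s.\]
As a $\Gamma$-module, this component of $\cx G$ is a sum of copies of $\cA$, and the result follows.
\end{proof}

We can now encode an equation. The idea is to produce eigenvalues that involve $\sqrt2$ unless the equation holds.

\begin{theorem}\label{thm_univ}
Given $f\in\ints[\xi_1,\ldots,\xi_n]$, one can construct a connected Cayley graph $X$ of a $2$-group, vertices $u$ and $v$, and indices $j_0,\ldots,j_n$, such that the following hold.
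\begin{enumerate}[(i)]
\item If $A(w)$ has perfect state transfer from $u$ to $v$ at time $\tau$, then $x_{j_0}=\pm x_1\ne0$, and $(x_{j_1},\ldots,x_{j_n})/x_{j_0}$ is a zero of $f$ in $\loc^n$. If $\delta_1=1$ and $\tau=\pi/2$, this zero lies in $\ints^n$.
\item Every zero of $f$ in $\loc^n$ arises in this way, with $x_{j_0}=x_1$. If its entries are positive, it arises from weights $w_1>\cdots>w_d>0$.
\item Every zero of $f$ in $\ints^n$ arises with $x_{j_0}=x_1$, $w_1=1$, $w_2=0$ and $\tau=\pi/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
To $f=0$ adjoin equations expressing each $7\xi_i^2+2$ as a sum of three squares. Introduce unknowns for monomials until all equations have degree at most two, and then replace each auxiliary unknown by a difference of two unknowns. By Lemma \ref{lem_three}, every rational solution of this system gives a zero of $f$ in $\loc^n$. Conversely, every zero in $\loc^n$ or $\ints^n$ extends to a solution over the same ring, with positive auxiliary values.

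Homogenize the system with a new variable $x_*$, and add the equation $x_*^2-x_1^2=0$. Repeating monomials as needed, write each of the resulting quadratic forms as
\[Q=\sum_{i=1}^{k}\epsilon_i\,p_i\,q_i,\]
where $\epsilon_i=\pm1$ and $p_i,q_i$ are variables. Write $x_*^2-x_1^2$ with two terms, and include the terms $x_*^2-x_*^2$ in every other form. Give each form its own slack variable $y_Q$. Suppose there are now $L$ variables besides $x_1$. Identify them with $x_{L+1},\ldots,x_{2L}$. Let $j_0$ be the index of $x_*$, and $j_i$ the index of the variable for $\xi_i$.

For each form $Q$, take involutions $\alpha,\beta,e_0,\ldots,e_k$ such that $\alpha$ and $\beta$ anticommute, the $e_i$ anticommute with each other, and $\alpha,\beta$ commute with the $e_i$. Their signed products form a group of order $2^{k+4}$, inside a tensor product of two Clifford algebras, with $\iota=-1$. Define the block
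\[M_Q=y_Qe_0+\sum_{i=1}^k\big(p_i\,\alpha e_i+p_i\,\beta e_i+q_i\,\epsilon_ie_i\big).\]
Since $(\alpha+\beta)^2=2$, we have
\begin{equation}\label{eqn_square}
M_Q^2=y_Q^2+R_Q+2Q\cdot(\alpha+\beta),\qquad R_Q=\sum_{i=1}^k(2p_i^2+q_i^2).
\end{equation}
Also take, for each $j$ with $L<j\le2L$, a block $x_je$ with its own group $\{\pm1,\pm e\}$, where $e^2=1$.

Let $\Gamma$ be the central product of all these groups. Let the $\gamma_s$ be the elements $e_0$, $\alpha e_i$, $\beta e_i$, $\epsilon_ie_i$ and $e$, and give each the index of its coefficient as its length. Then $\cA$ is the tensor product of the algebras of the blocks. The element $M=\sum x_{\ell_s}\gamma_s$ is the sum of the blocks, and its eigenvalues are all the sums of one eigenvalue from each block.

It suffices to verify \eqref{eqn_polygon} within each $M_Q$. A non-empty set $T$ with product $\pm1$ omits $e_0$, and contains zero or two elements of each triple $\{\alpha e_i,\beta e_i,\epsilon_ie_i\}$. It meets at least two triples. For $x_*^2-x_1^2$, its lengths are therefore $j_0,j_0,1,1$. For the other forms it has at least four elements, with lengths between $L+1$ and $2L$. So the lengths are compatible. Take $Y$ from Theorem \ref{thm_plant}, and let $X=Y^+$.

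To prove (i), put $c=\pi/\tau$. By Lemma \ref{lem_lex}, $8x_1/c$ is an odd integer, and all eigenvalues of $M$ lie in $c\,\ints[1/2]$. The block $x_je$ shows that $2x_j$ is a difference of two of them. Thus every variable lies in $c\,\ints[1/2]$. Each block has trace zero, so averaging over the other blocks shows that the eigenvalues of $M_Q$ lie in $c\,\rats$. By \eqref{eqn_square}, one of them has square $y_Q^2+R_Q+2\sqrt2\,Q$. Hence $Q=0$ for every form. It follows that $x_*=\pm x_1\ne0$, and dividing by $x_*$ gives a rational solution of the system. If $\delta_1=1$ and $\tau=\pi/2$, then $x_*=\pm1/4$ and $c=2$, so the zero of $f$ has entries in $\ints[1/2]\cap\loc=\ints$.

For (ii), take a solution of the system with odd common denominator $h$. Let $x_1=x_*=1/4$, and let the variable of each unknown be a quarter of its value. Put $y_Q=(16R_Q-1)/8$, which is positive since $16R_Q\ge6$. By \eqref{eqn_square}, each eigenvalue of $M_Q$ is $\pm(16R_Q+1)/8$. So the variables and the eigenvalues of $M$ lie in $\frac1{8h^2}\ints$. Choose the remaining $\delta_j$ arbitrarily in $\frac1{8h^2}\ints$. By Theorem \ref{thm_plant}, all eigenvalues of $B_Y(w)$ lie in this group, and Lemma \ref{lem_lex} gives perfect state transfer at time $h^2\pi/2$. For a positive zero, all $\delta_j$ can be taken positive. For (iii), take $h=1$, and use the free choice of $\delta_d$ to make $w_2=0$.
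\end{proof}

\begin{theorem}\label{thm_B}
The following hold even for Cayley graphs of $2$-groups.
\begin{enumerate}[(i)]
\item Problem (B) is equivalent to Hilbert's tenth problem over $\rats$. This remains true if $u$ and $v$ are required to be farther apart than any given bound.
\item No algorithm decides whether some weighted union with $w_1=1$ and $w_2=0$ has perfect state transfer from $u$ to $v$ at time $\pi/2$.
\item There is a single graph, with vertices $u,v$ and an index $j$, for which no algorithm decides, given an integer $a$, whether some weighted union with $\delta_1=1$ and $\delta_j=a$ has perfect state transfer from $u$ to $v$ at time $\pi/2$.
\end{enumerate}
\end{theorem}
\begin{proof}
Part (ii) follows from Theorems \ref{thm_univ} and \ref{thm_dprm}. For (iii), apply these theorems to a recursively enumerable set $S=-S$ that is not computable. Take $j=j_1$. The answer for $a=4^{j-1}k$ is yes if and only if $k\in S$.

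For (i), one reduction is Lemma \ref{lem_upper}. Given an integer polynomial $g$, let $\tilde g$ be its homogenization with the variable $b$, and put
\[f=\tilde g^2+(bt-s^2-s-2)^2.\]
The polynomial $s^2+s+2$ has no real root, so $b\ne0$ at every rational zero of $f$. By Hensel's lemma, it has roots modulo every power of $2$. Hence $f$ has a zero over $\loc$ if and only if $g$ has a rational zero, and Theorem \ref{thm_univ} gives the reduction.

To separate the vertices, fix $D\ge1$, and multiply the indices $L+1,\ldots,2L$ in the construction by $D+1$. The lengths remain compatible. Form the Cartesian product of $X$ with the $D$-cube, and consider the vertices $(u,\mathbf 0)$ and $(v,\mathbf 1)$, which are at distance $D+2$. Let $p_r(s)\in\ints$ be the eigenvalue of the $r$-th distance matrix of the cube on its $s$-th eigenspace. On that eigenspace, a weighted union of the product acts as the weighted union of $X$ with weights
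\[w_i^{(s)}=\sum_{r=0}^Dp_r(s)\,w_{i+r}.\]
Perfect state transfer occurs in the product if and only if all these unions have it from $u$ to $v$ at the same time, with phases proportional to $(-1)^s$. In particular, it implies that $f$ has a zero over $\loc$.

Conversely, given such a zero, choose the variables as in the proof of Theorem \ref{thm_univ}(ii), and set all other $\delta_j$ to zero. The indices of the variables are more than $D$ apart, so each $w^{(s)}$ gives the variables the same values, and its other differences lie in $\frac1{8h^2}\ints$. Moreover, $\delta_0^{(s)}=p_1(s)=D-2s$. By Lemma \ref{lem_lex}, the phases at time $h^2\pi/2$ alternate as required.
\end{proof}

For example, $f=\xi_1^3+\xi_2^3+\xi_3^3-114$ gives a graph for which the question in Theorem \ref{thm_B}(ii) has answer yes exactly when $114$ is a sum of three integer cubes. All graphs of this section are vertex transitive, so the results hold equally for the weighted Laplacian.

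\section{Approximate transfer \label{sec_approx}}
The difficulty of the design problem comes from requiring the transfer to be exact. For weightings of a connected graph, one gets amplitudes arbitrarily close to $1$ by perturbing a weighted path. For weighted unions this need not be possible, but we can always tell.

\begin{theorem}
Given $X$, $u$ and $v$, the number
\[\sup_{w,t}\ \big|\exp(-itA(w))_{uv}\big|\]
is algebraic and can be computed. In particular, it is decidable whether it equals $1$.
\end{theorem}
\begin{proof}
Remove from $\re^{d+1}$ the zeros of the discriminant of the square-free part of $\det(zI-A(w))$. What is left is dense, and its finitely many components are semialgebraic and can be computed \cite{Basu2006}. By continuity, it suffices to find the supremum over one component $\Omega$. There, the distinct eigenvalues $\theta_1(w)<\cdots<\theta_r(w)$ and their projections $E_s(w)$ are analytic and semialgebraic.

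The real linear relations among the functions $\theta_s$ form a subspace. By Theorem \ref{thm_tarski}, we can compute a basis of it with algebraic entries. Linear algebra over a number field then gives a basis of the lattice $\Lambda$ of integer relations. Let $T$ be the set of unimodular $(z_1,\ldots,z_r)$ with $\prod z_s^{a_s}=1$ for all $a\in\Lambda$.

The curve $t\mapsto(e^{-it\theta_s(w)})_s$ lies in $T$. If $w$ avoids a certain countable union of proper analytic subsets of $\Omega$, then the numbers $\theta_s(w)$ have no further integer relations, and the curve is dense in $T$ by Kronecker's theorem. So the supremum over $\Omega$ equals
\[\sup_{w\in\Omega,\ z\in T}\Big|\sum_sz_sE_s(w)_{uv}\Big|.\]
This number has a first-order definition, and Theorem \ref{thm_tarski} completes the proof.
\end{proof}

\section{Future work}
The checks in Section \ref{sec_edge} work by cancellation, so they need edge weights of both signs. We do not know whether Problem (A) stays as hard when all edge weights must be positive, or when $X$ is a tree. The same question can be asked in the model of Kempton, Lippner and Yau \cite{Kempton2017}, where the edges have weight $1$ and only the potentials vary.

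Our reductions produce very large graphs, and in Section \ref{sec_dist} they use couplings of long range. It would be interesting to find the least range at which undecidability appears, and to know whether Problem (B) is decidable when only nearest and next-to-nearest neighbors interact.

\end{document}
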